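\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\<{\langle}\def\>{\rangle}\def\ve{\varepsilon}
\def\cS{\mathcal S}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\fF{\mathfrak F}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\err}{err}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Lip}{Lip}

\title{\bf Uniqueness of Invariant Measures for Non-Monotone Quasilinear Stochastic Evolution Equations Driven by One Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
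We study $p$-Laplace, fast diffusion and porous medium equations with a non-monotone Lipschitz perturbation, driven by a single real Brownian motion. For a residual set of noise profiles we show that, for all perturbations satisfying a one-sided growth bound, there is a unique invariant measure, which has full support and attracts every initial law. The perturbation may be nonlocal, nonsmooth and arbitrarily large, and no bracket condition is imposed on it. For the regularized $p$-Laplacian the convergence is exponential. For linear diffusion the corresponding statement fails for every noise of finite rank.
\end{abstract}

\section{Introduction}

For stochastic evolution equations with monotone drift, uniqueness of the invariant measure often requires no non-degeneracy of the noise. Liu and T\"olle \cite{LT} proved this for singular $p$-Laplace and fast diffusion equations by means of a weak dissipativity inequality. Later results are given in \cite{GT,SST} and reviewed in \cite{BT}. These arguments use that two solutions with the same noise never move apart.

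This property is lost when a reaction term is added, although the variational theory of well-posedness still applies \cite{LR}. The noise must then overcome instabilities. The known methods use non-degenerate noise \cite{L09,W15}, or a number of forced modes that grows with the instability \cite{BKS,LXZ}, or a comparison principle \cite{BS}. A fixed number of Brownian motions suffices in the hypoelliptic theory of Hairer and Mattingly \cite{HM06,HM11}; see \cite{KNS} for bounded noise. That theory concerns semilinear equations. The noise is spread by the lower-order nonlinearity, which must be smooth and satisfy a bracket condition.

The aim of this paper is to show that a nonlinear diffusion spreads the noise by itself, and so strongly that no Lipschitz perturbation can interfere. One Brownian motion with a generic profile gives unique ergodicity for all such perturbations at once.

We now fix the framework. Let $\Lambda\subset\R^d$ be a nonempty bounded open set, not necessarily connected, and let
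$$p>1\vee\tfrac{2d}{d+2},\qquad p\ne2,\qquad p'=\tfrac p{p-1}.$$
Two Gelfand triples $V\subset H\subset V^*$ are treated together:
\begin{enumerate}
\item[(P)] $V=W^{1,p}_0(\Lambda)$, $H=L^2(\Lambda)$, $D=\nabla$, $\nu=d$;
\item[(F)] $V=L^p(\Lambda)$, $H=W^{-1,2}(\Lambda)$ with $\<u,v\>_H=\<u,(-\Delta)^{-1}v\>$, $D=\mathrm{Id}$, $\nu=1$.
\end{enumerate}
In both cases $\|v\|_V=\|Dv\|_p$ and the embedding $V\subset H$ is compact. The adjoint $D^*:L^{p'}(\Lambda;\R^\nu)\to V^*$ is $-\dv$ in case (P) and $-\Delta$ in case (F). For a real Brownian motion $\beta$ and a \emph{profile} $B\in H$ we consider
\begin{equation}\label{eq}
dX_t=\big(-D^*a(DX_t)+F(X_t)\big)\,dt+B\,d\beta_t,\qquad X_0=x\in H.
\end{equation}
The only assumption on $F$ is the following.
\begin{enumerate}
\item[$(A1)$] $F:H\to H$ is Lipschitz, and $\<F(x),x\>_H\le C(1+\|x\|_H^\theta)$ for some $C>0$ and $\theta\in(0,p)$.
\end{enumerate}
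The \emph{flux} $a:\R^\nu\to\R^\nu$ is either $a_0(z)=|z|^{p-2}z$ or is \emph{regular}. With $\<z\>=1+|z|$, the latter means:
\begin{enumerate}
\item[$(A2)$] \emph{Ellipticity:} $a$ is smooth, $n\cdot a'(z)n\ge c\<z\>^{p-2}$ for $|n|=1$, and $|a^{(j)}(z)|\le C\<z\>^{p-1-j}$ for $0\le j\le3$.
\item[$(A3)$] \emph{Nonlinearity:} for $z\ne0$, the vectors $a''(z)(n,n)$, $|n|=1$, span $\R^\nu$.
\item[$(A4)$] \emph{Growth:} $a(z)-a_0(z)=o(|z|^{p-1})$ as $|z|\to\infty$.
\end{enumerate}

\begin{rem}
(1) The flux $a_0$ gives the $p$-Laplace equation in case (P). In case (F) it gives the fast diffusion equation if $p<2$ and the porous medium equation if $p>2$. The range $p<2$ is that of \cite{LT}.

(2) Every bounded Lipschitz map satisfies $(A1)$. If $p>2$, every Lipschitz map does.
\end{rem}

Equation \eqref{eq} has a unique variational solution \cite[Chapter 5]{LR}. We denote its transition semigroup by $P_t$. For $L\in\mathbb N$, let $\fF_L$ be the set of maps $F$ with
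$$\Lip(F)\le L,\qquad \|F(0)\|_H\le L,\qquad \<F(x),x\>_H\le L(1+\|x\|_H^{p-1/L}).$$
Then $(A1)$ says that $F\in\fF_L$ for all large $L$. A subset of $H$ is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{thm}\label{T1}
Let $a$ be regular. There is a residual set of $B\in H$ such that, for every $F$ satisfying $(A1)$, the semigroup $\{P_t\}$ has a unique invariant probability measure $\mu$. Its support is $H$, and for bounded Lipschitz $\varphi$,
$$|P_t\varphi(x)-\mu(\varphi)|\le Ce^{\|x\|_H-ct}\big(\|\varphi\|_\infty+\Lip(\varphi)\big),\qquad x\in H,\ t\ge0.$$
The constants $C,c>0$ can be chosen uniformly for $F\in\fF_L$.
\end{thm}

The main result covers the singular and degenerate equations themselves.

\begin{thm}\label{T2}
Let $a=a_0$. There is a residual set of $B\in H$ such that, for every $F$ satisfying $(A1)$, the semigroup $\{P_t\}$ has a unique invariant probability measure $\mu$. Its support is $H$, and $P_t\varphi(x)\to\mu(\varphi)$ as $t\to\infty$ for bounded Lipschitz $\varphi$, uniformly for $x$ in bounded sets.
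\end{thm}

\begin{rem}
(1) The set of profiles is chosen before $F$, and it contains profiles of arbitrarily small norm. For $p=2$ no finite-rank noise has this property; see Proposition \ref{linear}.

(2) The residual sets are not explicit, and we do not claim that they contain smooth profiles. Theorem \ref{T2} gives no rate of convergence.
\end{rem}

The mechanism is as follows. A component of $B$ with small norm $b$ and large spatial frequency $k$ makes $DX$ oscillate with amplitude $b$, while it moves $X$ in $H$ only by $b/k$. The map $F$ hardly sees this oscillation, but the flux converts it into a mean force of order $b^2$. Modulating this force by a shift of $\beta$ lets us contract nearby solutions, which leads to Theorem \ref{T1}. Accumulating it over many frequencies turns $a_0$ into a regular flux, which leads to Theorem \ref{T2}.

Several tools come from earlier work. We use generalized couplings and the weak Harris argument of \cite{HMS}, control by short pulses in the spirit of \cite{AS}, and linear equations with a frozen coefficient as parameter, as in \cite{OW}. Effective fluxes produced by additive noise are studied in \cite{CDS}. A renormalization accumulated over many scales appears, for a different equation, in \cite{DG}. Baire category results for abstract Markov operators go back to Lasota and Myjak; see \cite{Sz}.

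Section 2 contains the proofs. Section 3 treats examples, including systems, and the linear case.

\section{Proof of the main results}

\subsection{Preliminaries}

Write $\Lambda_T=(0,T)\times\Lambda$, with points $(t,\xi)$, and $\cS=C_c^\infty(\Lambda)$. Every $v\in\cS$ equals $D^*f$ for a bounded $f$: integrate in $\xi_1$ in case (P), and take $(-\Delta)^{-1}v$ in case (F). The parameter set
$$\cP_L=\{x:\|x\|_H\le L\}\times\fF_L$$
is compact and metrizable for weak convergence of $x$ and pointwise weak convergence of $F$. Put
$$Q(z,\rho)=(\<z\>+|\rho|)^{p-2}|\rho|^2,\qquad Q^*(z,\sigma)=(\<z\>^{p-1}+|\sigma|)^{p'-2}|\sigma|^2,$$
where $\<z\>$ is replaced by $|z|$ if $a=a_0$. Both functions are subadditive in the second variable up to a constant factor. We use the standard inequalities (cf.\ \cite{DE})
\begin{equation}\label{Q}
\begin{gathered}
(a(z+\rho)-a(z))\cdot\rho\ge cQ(z,\rho),\qquad Q^*(z,a(z+\rho)-a(z))\le CQ(z,\rho),\\
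|\sigma||\rho|\le\ve Q(z,\rho)+C_\ve Q^*(z,\sigma),\qquad Q^*(z,\sigma)\le C(|\sigma|^{p'}+|\sigma|\<z\>).
\end{gathered}
\end{equation}
For regular $a$, H\"older's inequality gives the weak dissipativity estimate of \cite{LT}:
\begin{equation}\label{wd}
\|\rho\|_{p\wedge2}^2\le\big\|\<z\>+|\rho|\big\|_p^{(2-p)_+}\int_\Lambda Q(z,\rho).
\end{equation}

Let $\Phi(x)=\exp\sqrt{1+\|x\|_H^2}$. The drift of \eqref{eq} paired with $X$ is at most $C-c\|X\|_V^p$, and $p>1$. So It\^o's formula gives, for every $K>0$ and $j=1,2$,
\begin{equation}\label{lyap}
P_t\Phi^j\le e^{-Kt}\Phi^j+C_K,\qquad \E\int_0^t\|X_s\|_V^p\,ds\le C(\|x\|_H^2+t).
\end{equation}
These bounds are uniform for $F\in\fF_L$ and bounded $B$. If $\tilde X$ has data $\tilde x,\tilde B$ and the same $a,F$, then
\begin{equation}\label{stab}
\E\|\tilde X_t-X_t\|_H^2+\E\int_{\Lambda_t}Q(DX,D\tilde X-DX)\le C_t\big(\|\tilde x-x\|_H^2+\|\tilde B-B\|_H^2\big).
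\end{equation}
For $\tilde B=B$ this holds pathwise, and $\|\tilde X_t-X_t\|_H\le e^{Lt}\|\tilde x-x\|_H$. In particular $P_t$ is Feller. An invariant measure $\mu$ with $\mu(\Phi)\le C$ exists by \eqref{lyap}, the compact embedding and the Krylov--Bogoliubov theorem.

\subsection{Rapidly oscillating profiles}

In this subsection $a$ is regular. Extend $\beta$ to a two-sided Brownian motion, with its past included in $\mathcal F_0$. For $k\in\mathbb N$ and $\lambda>0$ define the stationary adapted processes
\begin{align*}
Y_k(t,\lambda)&=k\int_{-\infty}^te^{-\lambda k^2(t-s)}\,d\beta_s,&\zeta_k(t)&=Y_k(t,1)-2Y_k(t,2),\\
Z_k(t,\lambda)&=k^2\int_{-\infty}^te^{-\lambda k^2(t-s)}\zeta_k(s)\,ds,&\eta_k(t)&=Y_k(t,2)-Y_k(t,1).
\end{align*}
They are smooth in $\lambda$, and in law they are the processes with $k=1$ at time $k^2t$. Note that $\dot\eta_k=k^2\zeta_k$. From $\E[Y_k(\lambda)Y_k(\lambda')]=1/(\lambda+\lambda')$ and It\^o's formula for $Y_kZ_k$ we get
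\begin{equation}\label{cov}
\E Y_k(\lambda)^2=\frac1{2\lambda},\qquad \E[Y_k(\lambda)Z_k(\lambda)]=\frac{\E[Y_k(\lambda)\zeta_k]}{2\lambda}=\frac{-1}{2(\lambda+1)(\lambda+2)}.
\end{equation}
The stationary process
$$\Xi_k(t)=1+\sup_{\lambda>0}\Big(\frac{|Y_k(t,\lambda)|}{\lambda^{-1/3}+\lambda^{-2/3}}+(1+\lambda)|Z_k(t,\lambda)|\Big)$$
has moments of all orders. For $Y_k$, integrate by parts and use the Gaussian tails of $\sup_{s>0}|\beta_{-s}|/(s^{1/3}+s^{2/3})$. For $Z_k$, observe that $\lambda Z_k$ and $\eta_k-Z_k$ are Abel means of $\zeta_k$ and $\eta_k$, and use the maximal ergodic inequality.

By scaling and the ergodic theorem, the following limits hold in probability as $k\to\infty$, for all $T,j,m$ and compact $I\subset(0,\infty)$:
\begin{enumerate}
\item[(a)] $\sup_{t\in[0,T],\lambda\in I}\big(|\partial_\lambda^jY_k|+|\partial_\lambda^jZ_k|\big)=o(k^{1/2})$;
\item[(b)] $\int_0^T\Xi_k^m\,dt\to T\,\E\,\Xi_1(0)^m$;
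\item[(c)] $dt\,\delta_{(Y_k(t,\cdot),Z_k(t,\cdot))}\to dt\otimes\mathrm{Law}(Y_1(0,\cdot),Z_1(0,\cdot))$ weakly on $[0,T]\times C(0,\infty)^2$.
\end{enumerate}
From now on $k$ runs through a fixed sequence along which they hold on an event $\Omega_0$ of probability one.

Fix $\chi\in\cS$ with $0\le\chi\le1$, a function $\vartheta\in C_c^\infty(0,T)$, and a finite set $\cN\subset\R^\nu$ of pairwise non-parallel unit vectors. If $\nu=1$, then $\cN=\{1\}$ and $n\cdot\xi$ means $\xi_1$. For smooth compactly supported $g$ we have, uniformly in $\xi$,
\begin{equation}\label{symb}
k^{-2}DD^*\big(g\cos(kn\cdot\xi)n\big)=g\cos(kn\cdot\xi)n+O(\|g\|_{C^2}/k).
\end{equation}
Hence the profiles $B_k=k^{-1}D^*\big(\chi\sum_{n\in\cN}\cos(kn\cdot\xi)n\big)\in\cS$ satisfy
\begin{equation}\label{Bk}
B_k\wto0\ \text{ in }H,\qquad \|B_k\|_H^2\to\tfrac12|\cN|\,\|\chi\|_2^2.
\end{equation}

Set $\lambda_n(z)=n\cdot a'(z)n$ and $\Gamma_n[a](z)=a''(z)(n,n)/\lambda_n(z)$. Given $G\in L^p(\Lambda_T;\R^\nu)$, put $\gamma=\<G\>$ and
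$$S_k=\chi\sum_{n\in\cN}Y_k(t,\lambda_n(G))\cos(kn\cdot\xi)n,\qquad \tilde S_k=\vartheta\chi\sum_{n\in\cN}Z_k(t,\lambda_n(G))\cos(kn\cdot\xi)n.$$
Since $\lambda_n(G)$ is comparable to $\gamma^{p-2}$,
\begin{equation}\label{Sb}
|S_k|\le C\Xi_k\gamma^{1-p/3},\qquad (1+\gamma^{p-2})|\tilde S_k|\le C\Xi_k.
\end{equation}
On $\Omega_0$, the phases $kn\cdot\xi$ modulo $2\pi$ and the pair $(Y_k,Z_k)$ generate a homogeneous product Young measure on $\Lambda_T$. So the weak limit of any equi-integrable Carath\'eodory function of these quantities is obtained by averaging over the phases and taking the expectation, with $(t,\xi)$ frozen. We call this \emph{averaging}. It holds pathwise, so $G$ need not be adapted. For example, weakly in $L^1$,
\begin{equation}\label{avg}
S_k\wto0,\qquad a'(G)S_k\wto0,\qquad a''(G)(S_k,S_k)\wto\frac{\chi^2}4\sum_{n\in\cN}\Gamma_n[a](G).
\end{equation}

\begin{lem}\label{corr}
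Fix $\omega\in\Omega_0$ and $G\in L^p(\Lambda_T;\R^\nu)$. There are functions $y_k,\sigma_k,\tilde y_k,\tilde\sigma_k$, smooth and compactly supported in $\xi$, with $\tilde y_k(0)=0$ and
$$\frac d{dt}(y_k-B_k\beta)=-D^*\sigma_k,\qquad \frac d{dt}\tilde y_k=k\vartheta\zeta_kB_k-D^*\tilde\sigma_k,$$
such that $y_k,\tilde y_k\to0$ in $C([0,T];H)$ and:
\begin{enumerate}
\item[(i)] $Dy_k-S_k\to0$ in $L^p$ and $\sigma_k-a'(G)S_k\to0$ in $L^{p'}$;
\item[(ii)] $D\tilde y_k-\tilde S_k\to0$ and $\tilde\sigma_k-a'(G)\tilde S_k\to0$ in every $L^q$, $q<\infty$, and $\|D\tilde y_k\|_\infty+\|\tilde\sigma_k\|_\infty\le k^{1/2}$ for large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $G\in C_c^\infty$, and take $y_k=k^{-2}D^*S_k$. By (a) and \eqref{symb}, $Dy_k-S_k\to0$ uniformly, and $\|y_k\|_H^2=k^{-2}\int_\Lambda S_k\cdot Dy_k\to0$ uniformly in $t$. Since $dY_k=-\lambda k^2Y_k\,dt+k\,d\beta$, the equation for $y_k$ holds with a flux of the form
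$$\chi\sum_nY_k(t,\lambda_n(G))\cos(kn\cdot\xi)\,\lambda_n(G)n+o(1).$$
Up to $o(1)$, this differs from $a'(G)S_k$ by terms $\cos(kn\cdot\xi)P$, where $P=\chi Y_k\,(a'(G)n-\lambda_n(G)n)$ is orthogonal to $n$. These vanish if $\nu=1$. Otherwise we add to the flux the divergence-free fields
$$k^{-1}\dv\big(\sin(kn\cdot\xi)(P\otimes n-n\otimes P)\big)=\cos(kn\cdot\xi)P+o(1).$$
This proves (i). The same computation with $\tilde y_k=k^{-2}D^*\tilde S_k$ and $\dot Z_k=k^2(\zeta_k-\lambda Z_k)$ proves (ii).

For general $G$, consider $S_k$, $a'(G)S_k$, $\tilde S_k$ and $a'(G)\tilde S_k$ in the norms of (i) and (ii). By \eqref{Sb}, (b) and H\"older's inequality, replacing $G$ by $G1_{\{|G|\le M\}}$ changes them by amounts whose upper limits in $k$ vanish as $M\to\infty$. By averaging, the same is true when a bounded $G$ is approximated boundedly and a.e.\ by smooth functions. A diagonal choice completes the proof.
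\end{proof}

The next lemma contains all the Taylor estimates we need.

\begin{lem}\label{taylor}
Let $G,S,\tilde S,\rho\in\R^\nu$ and $\Xi\ge1$ satisfy \eqref{Sb}. Let $b\in(0,1]$ and $m=\max(4,p,p')$. Put $z=G+bS+\rho$, $Q=Q(G,\rho)$ and $N=a(z)-a(G)-ba'(G)S$. Then
\begin{gather}
N\cdot\rho\ge cQ-Cb^4\Xi^m,\label{t1}\\
\gamma\,\big|N-a'(G)\rho-\tfrac12b^2a''(G)(S,S)\big|\le C\big(b^3\Xi^m\gamma^{p/2}+Q/b\big),\label{t2}
\end{gather}
and, for small $b$,
\begin{equation}\label{t3}
\<z\>^{2-p}\big|b^{-1}(a'(z)-a'(G))\tilde S-a''(G)(S,\tilde S)\big|^2\le C\big(b\,\Xi^8\<z\>^{|p-2|}+b^{-3}Q\big).
\end{equation}
\end{lem}

\begin{proof}
Let $s_1=b|S|/\gamma\le Cb\Xi\gamma^{-p/3}$ and $s_2=|\rho|/\gamma$. Then $Q=\gamma^ps_2^2(1+s_2)^{p-2}$, and $\gamma^ps_1^j\le Cb^j\Xi^j$ for $3\le j\le m$.

Write $N=a(z)-a(G+bS)+N_0$. If $s_1\le1/4$, then $|N_0|\le C\gamma^{p-1}s_1^2$, and \eqref{Q} gives $N\cdot\rho\ge cQ-C\gamma^ps_1^4$. If $s_1>1/4$, then $|N_0|\le C\gamma^{p-1}(s_1+s_1^{p-1})$. For $s_2\ge s_1$ we use $(a(z)-a(G+bS))\cdot\rho\ge c|\rho|^p$ and Young's inequality. For $s_2<s_1$ we use $Q+|N_0||\rho|\le C\gamma^ps_1^m$. This proves \eqref{t1}.

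If $s_1,s_2\le1/4$, the left side of \eqref{t2} is at most $C\gamma^p(s_1^3+s_1s_2+s_2^2)$, and $s_1s_2\le bs_1^2+s_2^2/b$. Otherwise it is at most $C(\gamma^ps_1^m+Q)$. This proves \eqref{t2}.

The left side of \eqref{t3} is always at most $C(b^{-2}\Xi^2+\Xi^4)\<z\>^{|p-2|}$. This suffices if $\Xi^2>1/b$. If $\Xi^2\le1/b$, then $s_1\le1/4$. For $s_2>1/4$ we have $\<z\>^{|p-2|}\le\<z\>^p\le CQ$, so the same bound suffices. For $s_2\le1/4$, Taylor's formula gives the bound $Cb^{-2}\Xi^2\gamma^{p-2}(s_1^4+s_2^2)\le C(b^2\Xi^6+b^{-3}Q)$.
\end{proof}

\begin{prp}\label{expand}
Let $B\in\cS$ and $b\in[0,1]$, and let $(x_k,F_k)\in\cP_L$ be deterministic. Let $X^k$ solve \eqref{eq} with these data and the profile $B+bB_k$. Then the following holds for almost every $\omega$.

We have $\limsup_k\|DX^k\|_{L^p(\Lambda_T)}\le C(\omega)$, with $C(\omega)$ independent of $b$ and of $(x_k,F_k)$. Every subsequence has a further subsequence along which $X^k_t\to\bar X_t$ in $H$ for all $t\in(0,T]$, and
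$$x_k\wto x,\qquad DX^k\wto G:=D\bar X,\qquad a(DX^k)\wto\bar\sigma,\qquad F_k(X^k)\wto\bar F.$$
The limit satisfies $d\bar X=(-D^*\bar\sigma+\bar F)\,dt+B\,d\beta$ and $\bar X_0=x$. With $\rho_k=DX^k-G-bS_k$,
\begin{gather}
\limsup_k\int_{\Lambda_T}\psi\,Q(G,\rho_k)\le Cb^4\int_{\Lambda_T}\psi\qquad\text{for }0\le\psi\in C_c(\Lambda_T),\label{loc}\\
\Big|\bar\sigma-a(G)-\frac{b^2\chi^2}8\sum_{n\in\cN}\Gamma_n[a](G)\Big|\le Cb^3\gamma^{p/2-1}\quad\text{a.e.}\label{flux}
\end{gather}
Here $C$ depends only on $p$, $\nu$, $|\cN|$ and the constants in $(A2)$.
\end{prp}

\begin{proof}
Let $y_k^0$ be given by Lemma \ref{corr} for $G=0$. The function $X^k-B\beta-by_k^0$ solves an equation without stochastic integral. The energy estimate bounds it in $L^\infty(0,T;H)\cap L^p(0,T;V)$, and its derivative is bounded in $L^{p'}(0,T;V^*)$. This gives the weak limits and the limit equation. By the Aubin--Lions lemma, $X^k\to\bar X$ in $L^q(0,T;H)$ for all $q<\infty$, and we may assume convergence for a.e.\ $t$.

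Now take $y_k,\sigma_k$ for $G=D\bar X$, and put $r_k=X^k-\bar X-by_k$. Then $r_k\to0$ in $L^q(0,T;H)$, while $Dr_k\wto0$ and $Dr_k-\rho_k\to0$ in $L^p$. Moreover,
$$\dot r_k=-D^*\big(a(DX^k)-\bar\sigma-b\sigma_k\big)+F_k(X^k)-\bar F.$$
For $\phi\in\cS$, let $\phi^*$ be the $H$-adjoint of multiplication by $\phi$. It is bounded on $V$, and $v\mapsto D\phi^*\phi v-\phi^2Dv$ is compact from $V$ to $L^p$. In case (P) this is Rellich's theorem. In case (F) it follows from $\phi^*v=-\Delta(\phi(-\Delta)^{-1}v)$ and interior elliptic regularity. By Ehrling's lemma, $D\phi^*\phi r_k-\phi^2Dr_k\to0$ in $L^p(\Lambda_T)$.

Test the equation with $\alpha(t)\phi^*\phi r_k$, where $0\le\alpha\in C_c^1(0,T)$. The time derivative contributes $-\frac12\int\alpha'\|\phi r_k\|_H^2\to0$. The terms containing $F_k-\bar F$ and $\bar\sigma-a(G)$ also vanish in the limit. With $N_k$ as in Lemma \ref{taylor}, we are left with
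$$\int_{\Lambda_T}\alpha\phi^2N_k\cdot\rho_k\to0.$$
So \eqref{t1}, which also holds for $b=0$, and (b) give \eqref{loc} for $\psi=\alpha\phi^2$. The general case follows by approximation with sums of such products.

Testing instead with $r_k$ on $(t_0,t)$, where $r_k(t_0)\to0$, gives $\limsup_k\|r_k(t)\|_H^2\le C(t-t_0)$. Letting $t_0\uparrow t$ proves convergence at every $t>0$.

If $b=0$, then \eqref{loc} gives $DX^k\to G$ in measure, so $\bar\sigma=a(G)$. If $b>0$, then by \eqref{avg} the vector $R$ on the left of \eqref{flux} is the weak $L^1$ limit of the vectors on the left of \eqref{t2}. Weak lower semicontinuity, (b) and \eqref{loc} give
$$\int\psi\,(\gamma\wedge M)|R|\le Cb^3\int\psi\,\gamma^{p/2}$$
for all $M$ and all $\psi$ as in \eqref{loc}. This proves \eqref{flux}.
\end{proof}

\begin{cor}\label{cont}
For $t>0$, the random variables $X_t\in H$ and $DX\in L^1(\Lambda_t)$ are continuous in probability as functions of $(B,x,F)\in H\times\cP_L$.
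\end{cor}

\begin{proof}
By \eqref{stab}, \eqref{wd} and \eqref{lyap}, we may fix $B\in\cS$. Let $(x_k,F_k)\to(x,F)$ and apply Proposition \ref{expand} with $b=0$. Then $\bar\sigma=a(D\bar X)$ and $\bar F=F(\bar X)$. Thus every subsequential limit is the unique solution with data $(x,F)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first prove irreducibility. Fix a countable set $\cS_0\subset\cS$ that is dense in $H$ and contains $0$.

\begin{lem}\label{irr}
Let $a$ be regular or $a=a_0$. For a residual set of $B$, all $v,v'\in\cS_0$ and all $\ve\in(0,1)$, there is $c>0$ such that
$$\P\big(\|X_\ve-v'\|_H^2\le C\ve\big)\ge c\qquad\text{whenever }\|x-v\|_H\le\ve,\ F\in\fF_L.$$
The constant $C$ does not depend on $v$ or $\ve$.
\end{lem}

\begin{proof}
\emph{Step 1: a cost function.} Consider deterministic paths $z\in L^p(0,T;V)\cap C([0,T];H)$ from $v$ to $v'$ with
$$\dot z=-D^*\sigma+uB+g,\qquad \sigma\in L^{p'},\quad u\in L^\infty(0,T),\quad g\in L^1(0,T;H).$$
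Let $\varrho_B(v,v')$ be the infimum, over $T$ and all such paths, of
$$\int_0^T\Big(1+\|z\|_H^2+\|g\|_H+\int_\Lambda Q^*\big(Dz,\sigma-a(Dz)\big)\Big)dt.$$
It satisfies the triangle inequality and is upper semicontinuous in $B$.

Suppose $\varrho_B(v,v')=0$. Take a path of cost less than $\ve$ and extend it to $[0,\ve]$ by resting at $v'$. Let $\tilde X$ solve \eqref{eq} with the additional drift $uB$. It\^o's formula for $\|\tilde X-z\|_H^2$, \eqref{Q} and Gronwall's lemma give $\E\|\tilde X_\ve-v'\|_H^2\le C\ve$. Markov's inequality and Girsanov's theorem then give the assertion, with $c=\frac14\exp(-\int u^2)$.

It therefore suffices to find, in any nonempty open set $O\subset H$ and for any $\ve>0$, a profile $B$ with $\varrho_B(v,v')\le C(v,v')\ve$.

\emph{Step 2: one pulse.} Since $p\ne2$, there is a trigonometric polynomial $s$ of mean zero such that $|s|^{p-2}s$ has mean one. To obtain it, approximate a mean-zero step function with values $2$ and $-1$, and rescale. For $\phi\in\cS$ and a unit vector $n$ put
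$$h_k=a_0\big(\phi\,s(kn\cdot\xi)n\big),\qquad\text{so that}\qquad h_k\wto|\phi|^{p-2}\phi\,n.$$
Fix $B\in\cS$ and $R,\ve>0$. We claim that for all large $k$ there are $B'\in\cS$ and $h\in C_c^\infty(\Lambda;\R^\nu)$ with $\|B'-B\|_H\le Ck^{-1/2}$, $\|h-h_k\|_{p'}\le\ve$ and
\begin{equation}\label{pulse}
\varrho_{B''}(w,w-\tau D^*h)\le\ve\tau+2\|B''-B'\|_H
\end{equation}
whenever $B''\in H$, $\|w\|_V\le R$, $\tau>0$ and $\tau\|D^*h\|_V\le1$.

Let $\hat s$ be periodic with $\hat s''=-s$. Put $A=k^{1/2}$ and $B'=B+k^{-3/2}D^*(\phi\,\hat s(kn\cdot\xi)n)$. As in \eqref{symb}, $DB'/A-\phi\,s(kn\cdot\xi)n\to0$ uniformly. Hence $A^{1-p}a(DB')-h_k\to0$ uniformly, by $(A4)$. Choose $h$ with $\|A^{p-1}h-a(DB')\|_{p'}\le1/A$.

First move from $w$ to $w+B'$, using $\sigma=0$ and $g=u(B'-B'')$. As the duration tends to zero, the cost tends to $\|B''-B'\|_H$. Next follow $u=0$, $g=0$, $\sigma=A^{p-1}h$ for the time $\tau A^{1-p}$. Finally subtract $B'$ as in the first stage. During the middle stage $\|Dz-DB'\|_p\le R+1$. By \eqref{Q}, its cost is at most
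$$C\tau A^{1-p}\Big(1+\sup_t\int_\Lambda Q(Dz,DB'-Dz)\Big)\le C\tau A^{1-p}(1+A^{p-2}).$$
This is at most $\ve\tau$ for large $k$, which proves \eqref{pulse}.

\emph{Step 3: superposition.} Write $v-v'=D^*f$ with $f$ bounded. With $n_1,\dots,n_\nu$ the coordinate vectors, choose $\phi_l\in\cS$ such that $\|f-\sum_l|\phi_l|^{p-2}\phi_ln_l\|_{p'}\le\ve$. Let $R=\|v\|_V+\|v'\|_V+1$.

Starting from a profile in $O\cap\cS$, apply Step 2 successively $M\nu$ times, using each pair $(\phi_l,n_l)$ exactly $M$ times. This gives profiles $B^{(i)}$ and fluxes $h^{(i)}$. The differences between the $h_k$ and their weak limits are uniformly bounded. They are as nearly orthogonal in $L^2$ as we wish if the frequencies increase fast enough. So for a large $M$, fixed in advance,
$$\tilde f=f-M^{-1}\sum_ih^{(i)}\qquad\text{satisfies}\qquad\|\tilde f\|_{p'}\le(\nu+2)\ve.$$
After stage $i$, choose $N_i\in\mathbb N$ such that $\tau_i=1/(MN_i)$ satisfies $\tau_i\|D^*h^{(i)}\|_V\le1/(M\nu)$. Take the later frequencies so large that all later profiles lie in $O$ and within $\ve\tau_i$ of $B^{(i)}$. Let $B$ be the last profile.

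With $\{\cdot\}$ denoting the fractional part, consider
$$z(t)=(1-t)v+tv'+\sum_i\tau_i\{N_it\}D^*h^{(i)},\qquad 0\le t\le1.$$
This curve goes from $v$ to $v'$ in the $V$-ball of radius $R$. It has $N_i$ jumps equal to $-\tau_iD^*h^{(i)}$. By \eqref{pulse}, all jumps together cost at most $3\ve\sum_iN_i\tau_i=3\nu\ve$. Between jumps, $\dot z=-D^*\tilde f$. Traverse these pieces in total time $\ve$, with $u=0$, $g=0$ and $\sigma=\tilde f/\ve$. This costs at most $C(R)\ve$.
\end{proof}

Lemma \ref{irr} implies that every invariant measure has full support: choose $v$ close to a point of its support. For the rest of this subsection $a$ is regular, $T=1$ and $\cN=\{n\}$.

\begin{lem}\label{nonzero}
For a residual set of $B$, we have $DX\ne0$ a.e.\ on $\Omega\times\Lambda_1$, for all $x$ and all $F$ satisfying $(A1)$.
\end{lem}

\begin{proof}
By Corollary \ref{cont}, the function $m_L(B)=\sup_{\cP_L}\E|\{DX=0\}|$ is upper semicontinuous. It suffices to show that it takes arbitrarily small values near each $B\in\cS$.

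Apply Proposition \ref{expand} with $(x_k,F_k)$ attaining $m_L(B+bB_k)$. Where $DX^k=0$, either $|\rho_k|>b^{3/2}$ or $|G+bS_k|\le b^{3/2}$. We estimate the upper limits of the measures of these two sets within $\{\chi=1,\gamma\le M\}$. For the first, \eqref{loc} gives $C_Mb$. For the second, averaging gives the bound
$$|\Lambda|\sup_{c\in\R,\ |z|\le M}\P\big(|Y_1(0,\lambda_n(z))\cos\Theta-c|\le b^{1/2}\big),$$
where $\Theta$ is an independent uniform angle. Both bounds tend to zero with $b$. Also $|\{\gamma>M\}|\le C(\omega)/M$. By Fatou's lemma,
$$\limsup_{b\to0}\limsup_km_L(B+bB_k)\le|\{\chi\ne1\}|,$$
and the right side can be made arbitrarily small.
\end{proof}

We next show that, for the linearized equation, a scalar control $uB$ can imitate any force $D^*f$. Put $q=p'\vee2$ and
$$\|f\|_X=\big\|\<DX\>^{1-p/2}f\big\|_{L^2(\Lambda_1)}\le\|\<DX\>\|_p^{(1-p/2)_+}\|f\|_q.$$
For each $\omega$ define
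$$\err_M(u,f)=\inf\Big\{\sup_t\|w_t\|_H+\|g\|_{L^2(0,1;H)}+\|\sigma-a'(DX)Dw-f\|_X\Big\}.$$
The infimum is over $w\in L^p(0,1;V)\cap C([0,1];H)$, $\sigma$ and $g$ such that
$$w_0=0,\qquad \dot w=uB-D^*\sigma+g,\qquad \|Dw\|_\infty+\|\sigma\|_\infty\le M.$$
It is upper semicontinuous in $(DX,u,f)$, hence measurable. It is subadditive and absolutely homogeneous in $(u,f)$, provided that the bounds $M$ are added and scaled accordingly.

\begin{lem}\label{real}
For a residual set of $B$ the following holds. Let $J\subset(0,1)$ be an open interval, let $f$ be a bounded deterministic flux vanishing for $t\notin J$, and let $L\in\mathbb N$, $\ve>0$. Then there is $M$ such that, for every $(x,F)\in\cP_L$, some adapted $u$ with $|u|\le M1_J$ satisfies $\E[1\wedge\err_M(u,f)]<\ve$.
\end{lem}

\begin{proof}
\emph{Step 1: oscillating fluxes.} Fix $\vartheta,\chi,n$ and put
$$f_k(z)=-\vartheta\chi^2\cos^2(kn\cdot\xi)\,(Y_kZ_k)(t,\lambda_n(z))\,a''(z)(n,n).$$
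Then $f_k(G)=-a''(G)(S_k,\tilde S_k)$, and $|f_k|\le C\Xi_k^2$ by \eqref{Sb}. Let $O_j$ be the set of $B$ for which there are $k\ge j$, $M<\infty$ and a bounded adapted $u$, vanishing outside the support of $\vartheta$, such that
\begin{equation}\label{Oj}
\sup_{\cP_j}\E\big[1\wedge\err_M(u,f_k(DX))\big]<2^{-j}.
\end{equation}

The set $O_j$ is open. Indeed, a change of $B$ in the equation for $w$ is absorbed by $g$. The change of $DX$ is controlled by Corollary \ref{cont}, because $\<z\>^{1-p/2}(\sigma-a'(z)Dw-f_k(z))$ is continuous in $z$, uniformly over $|\sigma|,|Dw|\le M$. Its square grows at most like $\<z\>^{|p-2|}$, and $|p-2|<p$, so \eqref{lyap} gives uniform integrability.

To prove density, take $B\in\cS$, a small $b>0$, and $X^k$ as in Proposition \ref{expand}. Use the control $u_k=b^{-2}k\vartheta\zeta_k$, truncated at $\pm k^2$. By (a), the truncation is inactive for large $k$. Fix $\omega$ and a subsequence as in that proposition, and set
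$$w=b^{-1}\tilde y_k+b^{-2}k^{-1}\vartheta\eta_kB,\qquad \sigma=b^{-1}\tilde\sigma_k,\qquad g=b^{-2}k^{-1}\vartheta'\eta_kB.$$
Then $\dot w=u_k(B+bB_k)-D^*\sigma+g$. Both $w$ and $g$ tend to zero in $C([0,1];H)$, and the bound $M=k$ holds for large $k$. By Lemma \ref{corr}(ii), up to a term tending to zero in $\|\cdot\|_{X^k}$,
$$\sigma-a'(DX^k)Dw=-b^{-1}\big(a'(DX^k)-a'(G)\big)\tilde S_k.$$
Hence \eqref{t3}, \eqref{loc}, (b) and H\"older's inequality give
$$\limsup_k\|\sigma-a'(DX^k)Dw-f_k(G)\|_{X^k}^2\le C(\omega)b.$$

By \eqref{Sb} and \eqref{loc}, $DX^k-G=bS_k+\rho_k$ tends to zero in measure as $k\to\infty$ and then $b\to0$. Using (c) and $|f_k|\le C\Xi_k^2$, we get $\|f_k(DX^k)-f_k(G)\|_{X^k}\to0$ in the same limit. These bounds are uniform over the subsequences, since $\|G\|_p\le C(\omega)$. Thus, almost surely along any sequence $b\to0$,
$$\lim_{b\to0}\limsup_k\err_k(u_k,f_k(DX^k))=0.$$
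The data $(x_k,F_k)$ were arbitrary, so Fatou's lemma gives $B+bB_k\in O_j$ for small $b$ and large $k$. By \eqref{Bk}, $O_j$ is dense.

\emph{Step 2: removing the oscillations.} Let $(\vartheta,\chi,n)$ run through a countable dense family. Let $B$ belong to all the corresponding sets $O_j$ and to the residual set of Lemma \ref{nonzero}. Fix $(x,F)$.

Let $\mathcal R_J$ consist of those $f\in L^q(\Omega\times\Lambda_1;\R^\nu)$ for which $\E[1\wedge\err_M(u,f)]$ can be made arbitrarily small, by choosing $M$ and a bounded adapted $u$ vanishing outside $J$. This is a closed linear subspace, and it increases with $J$. It is stable under multiplication by bounded $\mathcal F_{\inf J}$-measurable random variables.

Suppose $\vartheta$ is supported in $J$, and let $k_j$ come from \eqref{Oj}. By averaging and \eqref{cov}, $f_{k_j}(DX)$ converges weakly in $L^q(\Omega\times\Lambda_1)$ to
\begin{equation}\label{mean}
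\frac{\vartheta\chi^2\,a''(DX)(n,n)}{4(\lambda_n(DX)+1)(\lambda_n(DX)+2)}.
\end{equation}
By Mazur's lemma, it is a strong limit of convex combinations of terms with $j\ge j_0$. By \eqref{Oj}, each such combination has expected truncated error at most $\sum_{j\ge j_0}2^{-j}$. Hence \eqref{mean} belongs to $\mathcal R_J$.

Now let $h\in L^{q'}$ annihilate $\mathcal R_J$. Let $\hat h$ be its conditional expectation given the product of the predictable $\sigma$-field and the Borel sets of $\Lambda$. Apply the preceding paragraph on subintervals of $J$, and multiply by random variables measurable at their left endpoints. This gives $\hat h\cdot a''(DX)(n,n)=0$ a.e.\ on $\Omega\times J\times\Lambda$, for all $n$. By $(A3)$ and Lemma \ref{nonzero}, $\hat h=0$ there. So $h$ annihilates the given deterministic $f$, and $f\in\mathcal R_J$ by the Hahn--Banach theorem.

Finally, a choice of $u$ and $M$ that works for $(x,F)$ works in a neighbourhood, by the continuity argument of Step 1. Compactness of $\cP_L$ gives a uniform $M$.
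\end{proof}

\begin{lem}\label{contract}
Let $B$ be as in Lemma \ref{real}. For all $L$ and $\ve>0$ there is $K$ with the following property. If $(x,F)\in\cP_L$ and $\delta=\|\tilde x-x\|_H$ is small enough, there is an adapted $u$ with $|u|\le K$ such that the solution $\tilde X$ of \eqref{eq}, started at $\tilde x$ with additional drift $\delta uB$, satisfies
$$\|\tilde X_1-X_1\|_H\le C\delta\quad\text{a.s.},\qquad \E\|\tilde X_1-X_1\|_H^2\le C\ve\delta^2.$$
The constant $C$ is independent of $\ve,\delta,x,F$.
\end{lem}

\begin{proof}
We may assume that $\ve$ is small. Put $U=(\tilde X-X)/\delta$.

For $u=0$, the estimates \eqref{wd}--\eqref{stab} give $\|U_t\|_H\le e^L$ and $\E\int_0^1\|DU_t\|_{p\wedge2}\,dt\le C$. Choose a deterministic $s\in(0,1/2)$ with $\E\|DU_s\|_{p\wedge2}\le2C$. By compactness of the embedding, there are $v_1,\dots,v_N\in\cS$, independent of $x,\tilde x,F$, such that $U_s$ is within $\ve$ of one of them with probability at least $1-\ve$. We may assume $\|v_i\|_H\le e^L+1$. Write $v_i=D^*f_i$ with $f_i$ bounded.

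Divide $(0,1)$ into intervals of equal length $\ell<1/4$. By \eqref{lyap}, we can choose $\ell\le\ve^2$, independently of $s,x,F$, such that
\begin{equation}\label{short}
\max_i\|1_{[s,s+2\ell]}\,a'(DX)Dv_i\|_X\le\ve
\end{equation}
with probability at least $1-\ve$. For each interval $J$ and each $i$, Lemma \ref{real} gives a control $u_{J,i}$ with
$$\P\big(\err_M(u_{J,i},f_{J,i})\ge\ve\big)\le\ve/N,\qquad f_{J,i}=-\ell^{-1}1_Jf_i.$$
There are finitely many pairs, so one bound $K=M$ serves for all.

Let $J$ be the first interval lying after $s$. At time $s$, choose $i$ such that $v_i$ is closest to $U_s$. Apply $u_{J,i}$, and switch it off if $\|U\|_H$ reaches $e^L+3$. This control is adapted, and $\|U_1\|_H\le e^L(e^L+3)$ always.

With probability at least $1-3\ve$, all three favourable events above occur. For such an $\omega$, take $(w,\sigma,g)$ with error less than $\ve$, and put
$$z_t=\Big(1-\ell^{-1}\int_0^t1_J\Big)v_i+w_t,\qquad \sigma'=\sigma-f_{J,i}.$$
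Then $\dot z=u_{J,i}B-D^*\sigma'+g$. We also have
$$\|U_s-z_s\|_H\le2\ve,\qquad \|z_1\|_H\le\ve,\qquad \int_s^1\|z\|_H^2\,dt\le C\ve^2.$$
Let $R_\delta=\delta^{-1}(a(DX+\delta Dz)-a(DX))-\sigma'$. Until the control is switched off, \eqref{Q} gives
$$\frac d{dt}\|U-z\|_H^2\le C\big(\|U-z\|_H^2+\|z\|_H^2+\|g\|_H^2\big)+\frac C{\delta^2}\int_\Lambda Q^*(DX+\delta Dz,\delta R_\delta).$$
The functions $Dz$ and $\sigma'$ are bounded by a deterministic constant $M'$. As $\delta\to0$,
$$\delta^{-2}Q^*(DX+\delta Dz,\delta R_\delta)-\<DX\>^{2-p}|a'(DX)Dz-\sigma'|^2\to0$$
pointwise, uniformly over values $|Dz|,|\sigma'|\le M'$, with majorant $C_{M'}\<DX\>^{|p-2|}$. By \eqref{short}, the integral of the second term over $[s,1]\times\Lambda$ is at most $4\ve^2$.

Thus, for small $\delta$ and outside a further event of probability $\ve$, Gronwall's lemma gives $\|U-z\|_H\le C\ve$. The threshold is then never reached, and $\|U_1\|_H\le C\ve$. Together with the almost sure bound, this proves the lemma.
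\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{T1}]
Let $B$ lie in the residual sets of Lemmas \ref{irr} and \ref{real}. All constants below are uniform for $F\in\fF_L$. Let $d_\Phi$ be the length metric on $H$ with weight $\Phi$, and let $[\varphi]$ be the Lipschitz constant of $\varphi$ for this metric. We claim that, for some $K\ge1$,
\begin{equation}\label{grad}
[P_1\varphi]\le\tfrac14[\varphi]+K\osc\varphi.
\end{equation}
It suffices to bound the local slope of $P_1\varphi$ at each $x$ by $\Phi(x)$ times the right side.

Using the same noise for both solutions, the slope is at most $e^L[\varphi]P_1\Phi(x)$. By \eqref{lyap}, this is at most $\frac14[\varphi]\Phi(x)$ outside a large ball. Inside that ball we apply Lemma \ref{contract}, with a larger $L$. By Girsanov's theorem and Pinsker's inequality,
$$|P_1\varphi(\tilde x)-\E\varphi(\tilde X_1)|\le K\delta\osc\varphi.$$
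Moreover $\E|\varphi(\tilde X_1)-\varphi(X_1)|\le C\sqrt\ve\,\delta[\varphi](P_1\Phi^2(x))^{1/2}$. A small $\ve$ gives \eqref{grad}.

The rest is the weak Harris argument of \cite{HMS}, which we recall to check uniformity. Write $\mathcal W_d$ for the transport cost associated with $d$, and let $d=1\wedge4Kd_\Phi$. By \eqref{grad} and Kantorovich duality,
\begin{equation}\label{harris}
\mathcal W_d\big(P_1(x,\cdot),P_1(y,\cdot)\big)\le(1-c)\,d(x,y)
\end{equation}
whenever $d(x,y)<1$.

Choose $C_0$ with $P_1\Phi\le\Phi/4+C_0$, and put $\Sigma=\Phi(x)+\Phi(y)$. By Corollary \ref{cont}, the laws of $X_{1-\ve}$ are uniformly tight for $\Phi(x)\le8C_0$. So Lemma \ref{irr}, applied with $v'=0$ and finitely many $v$, shows that $P_1(x,\cdot)$ gives uniformly positive mass to a fixed ball of $d$-diameter at most $1/2$. Hence \eqref{harris} also holds when $\Sigma\le8C_0$.

Let $\tilde d=\sqrt{d\,(1+\kappa\Sigma)}$. By the Cauchy--Schwarz inequality,
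$$\mathcal W_{\tilde d}\big(P_1(x,\cdot),P_1(y,\cdot)\big)^2\le\mathcal W_d\big(P_1(x,\cdot),P_1(y,\cdot)\big)\,\big(1+2\kappa C_0+\kappa\Sigma/4\big).$$
For small $\kappa>0$, this is at most $(1-c')\tilde d(x,y)^2$ wherever \eqref{harris} holds. In the remaining case $d(x,y)=1$ and $\Sigma>8C_0$, and the same bound follows from $1+2\kappa C_0+\kappa\Sigma/4\le1+\kappa\Sigma/2$. Iterating and integrating in $y$ against $\mu$ gives the estimate of the theorem at integer times. The bound \eqref{lyap} extends it to all times. Uniqueness follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{flux}, one oscillating component of the profile moves the flux slightly in the direction $\sum_n\Gamma_n[a]$. We first show that the resulting evolution, started at $a_0$, has a solution that is regular at all positive times. Let $dn$ be the uniform probability measure on the unit sphere of $\R^\nu$.

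\begin{lem}\label{flow}
There is a regular flux $a_1$ such that $a_\tau(z)=\tau^{1-1/p}a_1(\tau^{-1/p}z)$ solves
\begin{equation}\label{rg}
\partial_\tau a_\tau=\int\Gamma_n[a_\tau]\,dn,\qquad\tau>0.
\end{equation}
\end{lem}

\begin{proof}
We look for $a_1(z)=\phi(r)z/r$, where $r=|z|$. Put $q=r\phi'/\phi$ and $w=r\phi/p$, and let a dot denote differentiation in $\log r$. Since $a_1$ is a gradient, $\Gamma_n[a_1]=\nabla\log\lambda_n$. Moreover,
$$\int\log\lambda_n\,dn=\log(\phi/r)+\psi(q),\qquad \psi(q)=\int\log\big(1+(q-1)n_1^2\big)\,dn.$$
The function $\psi$ is smooth on $(0,\infty)$, with $\psi'>0$ and $\psi'(1)=1/\nu$. Thus \eqref{rg} becomes
\begin{equation}\label{ode}
\psi'(q)\dot q=1-q+w(p-1-q),\qquad \dot w=(1+q)w.
\end{equation}
Conversely, a solution of \eqref{ode} with $q,w>0$ gives a solution of \eqref{rg} through $\phi=pw/r$.

The point $(q,w)=(1,0)$ is a saddle, with eigenvalues $-\nu$ and $2$. Its unstable manifold is a smooth graph
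$$q=1+\tfrac{\nu(p-2)}{\nu+2}\,w+O(w^2).$$
Take the branch with $w>0$. The vector field points into the strip between $q=1$ and $q=p-1$. So the solution is global, and $q$ stays strictly between these values. Integrating the second equation along the graph shows that $\log(w/r^2)$ is a smooth function of $w$ near $0$. Hence $w/r^2$ is a smooth positive function of $r^2\ge0$. So $a_1$ is smooth, with positive definite derivative.

Next let $r\to\infty$. Then $w$ grows at least like $r$. Put $y=w(q-p+1)$ and $y_1=w\dot q$. From \eqref{ode},
$$\dot y=(1+q)y+\frac w{\psi'}(1-q-y),\qquad \dot y_1=(1+q)y_1-\frac w{\psi'}\big(y_1+\psi''\dot q^2+\dot q+(1+q)y\big).$$
For large $w$, the first equation has damping at least $cw$ and a source of size $O(w)$. So $y$ is bounded, and hence so is $\dot q=(1-q-y)/\psi'$. The same argument then bounds $y_1$, and the identity $\dot y_1=(1+q)y_1+w\ddot q$ shows that $\ddot q$ is bounded. Consequently $|\phi^{(j)}|\le C\phi r^{-j}$ for $j\le3$ and $r\ge1$.

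Since $q-(p-1)=O(1/w)$, the ratio $\phi/r^{p-1}$ has a positive finite limit. A translation in $\log r$ makes this limit one. This proves $(A2)$ and $(A4)$.

It remains to check $(A3)$. If $\nu=1$, then \eqref{ode} gives $r\phi''/\phi'=w(p-1-q)\ne0$. If $\nu\ge2$, then $m=\phi/r$ satisfies $m'=(q-1)m/r\ne0$. For $n\perp z$ we have $a_1''(z)(n,n)=m'z/r$. For general $n$, this vector equals $2m'(z\cdot n)n/r$ plus a multiple of $z$. These vectors span $\R^\nu$.
\end{proof}

Let $\mathcal W$ be the transport distance for the metric $1\wedge\|x-y\|_H$. Let $O_L$ be the set of profiles $B$ such that, for the flux $a_0$ and some $T$,
\begin{equation}\label{OL}
\sup_{F\in\fF_L}\ \sup_{\|x\|_H,\|y\|_H\le L}\mathcal W\big(P_T(x,\cdot),P_T(y,\cdot)\big)<1/L.
\end{equation}
This set is open by \eqref{stab}. Suppose $B\in\bigcap_LO_L$, and let $\mu$ be any invariant measure. For large $L$, the corresponding $T$, and all $t\ge0$,
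$$\mathcal W\big(P_{t+T}(x,\cdot),\mu\big)\le1/L+\P(\|X_t\|_H>L)+\mu(\|\cdot\|_H>L).$$
With \eqref{lyap}, this gives the asserted convergence and uniqueness. Full support follows from Lemma \ref{irr}. It remains to prove that $O_L$ is dense.

\emph{Step 1: a mixing reference equation.} Let $B_*\in H$ and $\delta\in(0,1)$, and put $\tau_1=\delta^2/(5|\Lambda|)$. By Theorem \ref{T1} and \eqref{stab}, there are $T$ and $B^0\in\cS$, with $\|B^0-B_*\|_H<\delta$, such that the left side of \eqref{OL} is less than $1/(2L)$ for the pair $(a_{\tau_1},B^0)$.

For this $T$, compare equations driven by the same $\beta$ through the pseudometric
$$\mathsf d\big((a,B),(\tilde a,\tilde B)\big)=\sup_{\cP_L}\E\big[1\wedge\|X_T-\tilde X_T\|_H\big].$$
Put $\ve=1/(8L)$. It suffices to find $B$ with
\begin{equation}\label{goal}
\|B-B^0\|_H\le\delta,\qquad \mathsf d\big((a_0,B),(a_{\tau_1},B^0)\big)\le2\ve.
\end{equation}

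By $(A4)$ and scaling, $\sup_z\<z\>^{1-p}|a_\tau(z)-a_0(z)|\to0$ as $\tau\to0$. The energy estimate for the difference of two solutions, together with \eqref{lyap}, therefore gives $\tau_0\in(0,\tau_1)$ such that
\begin{equation}\label{small}
\mathsf d\big((a_0,B),(a_{\tau_0},B)\big)\le\ve\qquad\text{for all }B\text{ with }\|B-B^0\|_H\le1.
\end{equation}

\emph{Step 2: one step along the flow.} The constants in $(A2)$ are uniform for $\tau\in[\tau_0,\tau_1]$. Let $h=b^2|\cN|/8$. We claim that $\cN$, $\chi$ and then a small $b$ can be chosen so that
\begin{equation}\label{step}
\limsup_k\mathsf d\big((a_\tau,B+bB_k),(a_{\tau+h},B)\big)<\ve h/\tau_1
\end{equation}
for all $B\in\cS$ and $\tau\in[\tau_0,\tau_1-h]$.

Since $|\Gamma_n[a_\tau](z)|\le C\<z\>^{-1}$, the function $\<z\>^{1-p/2}\Gamma_n[a_\tau](z)$ is bounded and uniformly continuous in $(\tau,n,z)$. Given $\ve'\in(0,1)$, choose $\cN$ such that its average over $\cN$ differs from its spherical mean by at most $\ve'$, for all $\tau,z$. Choose $\chi$ with $\|1-\chi^2\|_2\le\ve'$.

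Let $(x_k,F_k)\in\cP_L$ be arbitrary. Apply Proposition \ref{expand} to both equations in \eqref{step}, along a common subsequence; for the second equation take $b=0$. Call the limits $\bar X$ and $\hat X$. They have the same initial value and the same noise. The limit flux of $\hat X$ is $a_{\tau+h}(D\hat X)$. By weak lower semicontinuity, the two limits of the $F_k$ terms differ by at most $L\|\bar X-\hat X\|_H$. For small $b$, depending on $\cN$ and $\ve'$, \eqref{flux} and \eqref{rg} give
$$|\bar\sigma-a_{\tau+h}(G)|\le Ch\,(\ve'+1-\chi^2)\,\gamma^{p/2-1}.$$
Hence \eqref{Q} and Gronwall's lemma yield
$$\|\bar X_T-\hat X_T\|_H^2\le C\int_{\Lambda_T}Q^*\big(G,\bar\sigma-a_{\tau+h}(G)\big)\le Ch^2\ve'^2.$$
The constant is deterministic and independent of $B$, $\cN$, $\chi$, $b$ and $\tau$. Taking $\ve'$ small and using Fatou's lemma proves \eqref{step}.

\emph{Step 3: iteration.} Decrease $b$ so that $N=(\tau_1-\tau_0)/h$ is an integer. Define $B^{j+1}=B^j+bB_{k_j}\in\cS$ for $0\le j<N$. By \eqref{step} and \eqref{Bk}, each $k_j$ can be chosen so large that
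\begin{gather*}
\mathsf d\big((a_{\tau_1-(j+1)h},B^{j+1}),(a_{\tau_1-jh},B^j)\big)\le\ve h/\tau_1,\\
\|B^{j+1}-B^0\|_H^2\le\|B^j-B^0\|_H^2+5h|\Lambda|.
\end{gather*}
Summing gives $\|B^N-B^0\|_H\le\delta$ and $\mathsf d((a_{\tau_0},B^N),(a_{\tau_1},B^0))\le\ve$. Together with \eqref{small}, this proves \eqref{goal} for $B=B^N$. \qed

\section{Applications}

The first example is a reaction--diffusion system. In general it has no comparison principle, and all its components are driven by the same Brownian motion:
\begin{equation}\label{sys}
dX^i=\Big[\dv\big((\kappa+|\nabla X^i|^2)^{\frac{p-2}2}\nabla X^i\big)+f_i(\xi,X^1,\dots,X^N)\Big]dt+B^i\,d\beta,\qquad 1\le i\le N.
\end{equation}
We impose zero Dirichlet conditions and fix $\kappa\ge0$. Call $f:\Lambda\times\R^N\to\R^N$ \emph{admissible} if it is measurable, uniformly Lipschitz in the second variable, $f(\cdot,0)\in L^2$, and, in case $p<2$, $f$ is bounded.

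\begin{prp}
Let $p>1\vee\frac{2d}{d+2}$ and $p\ne2$. For a residual set of $B\in L^2(\Lambda;\R^N)$ and every admissible $f$, the system \eqref{sys} has a unique invariant probability measure. It has full support and attracts every initial law. If $\kappa>0$, the exponential estimate of Theorem \ref{T1} holds.
\end{prp}

\begin{proof}
Identify $L^2(\Lambda;\R^N)$ with the scalar $L^2$ space of $N$ disjoint translates of $\Lambda$. Then \eqref{sys} is of type (P), with a nonlocal map $F$ satisfying $(A1)$. For $\kappa=0$ we apply Theorem \ref{T2}.

For $\kappa>0$, conditions $(A2)$ and $(A4)$ are immediate. If $d\ge2$, then $(A3)$ follows as in Lemma \ref{flow}, since $(\kappa+r^2)^{(p-2)/2}$ has nonzero derivative for $r>0$. If $d=1$, it follows from
$$a''(z)=(p-2)z(\kappa+z^2)^{\frac{p-6}2}\big(3\kappa+(p-1)z^2\big).$$
So Theorem \ref{T1} applies.
\end{proof}

The second example is the perturbed fast diffusion ($r<1$) or porous medium ($r>1$) equation
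\begin{equation}\label{fde}
dX_t=\big[\Delta(|X_t|^{r-1}X_t)+F(X_t)\big]dt+B\,d\beta_t\qquad\text{in }H=W^{-1,2}(\Lambda).
\end{equation}

\begin{prp}
Let $r>0\vee\frac{d-2}{d+2}$ and $r\ne1$. There is a residual set of $B\in H$ such that, for every Lipschitz $F:H\to H$, assumed bounded if $r<1$, equation \eqref{fde} has a unique invariant probability measure. It has full support and attracts every initial law.
\end{prp}

\begin{proof}
Apply Theorem \ref{T2} in case (F) with $p=r+1$.
\end{proof}

Finally, the exponent $p=2$ has to be excluded.

\begin{prp}\label{linear}
For any $B_1,\dots,B_N\in L^2(\Lambda)$ there is a smooth map $F$, satisfying $(A1)$ with $\theta=1$, such that
$$dX_t=\big(\Delta X_t+F(X_t)\big)\,dt+\sum_{i=1}^NB_i\,d\beta^i_t$$
has at least three invariant probability measures on $L^2(\Lambda)$.
\end{prp}

\begin{proof}
Choose $\psi\in\cS$ with $\|\psi\|_2=1$, orthogonal to all $B_i$. Let $\lambda=\|\nabla\psi\|_2^2$ and
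$$F(x)=\<x,\psi\>\Delta\psi-\<x,\Delta\psi\>\psi+2\lambda\tanh(\<x,\psi\>)\,\psi.$$
Then $F$ is Lipschitz and $\<F(x),x\>\le2\lambda\|x\|_2$. The coordinate $s_t=\<X_t,\psi\>$ solves $\dot s=\lambda(2\tanh s-s)$, which has three equilibria. These give three disjoint closed invariant hyperplanes. Each carries an invariant measure by the Krylov--Bogoliubov theorem.
\end{proof}

\begin{rem}
It remains open whether the convergence in Theorem \ref{T2} is exponential, and whether the theorem extends to $p\le1\vee\frac{2d}{d+2}$, in particular to the total variation flow.
\end{rem}

\end{document}
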